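\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dif}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\sL}{\mathscr L}
\newcommand{\sS}{\mathscr S}

\begin{document}

\title[An elementary proof of the Smoluchowski--Kramers CLT]
{An elementary proof of the central limit theorem for the
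Smoluchowski--Kramers approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the quantitative central limit theorem of Li, Xie,
Yang and Zhang for the small-mass limit of Langevin equations with
state-dependent friction and noise. The theorem says that at a fixed time
$t>0$ the normalized error $(\bar X_t-X_t^\eps)/\sqrt\eps$ approaches a
Gaussian mixture at the rate $\eps^{\beta/2}+\ee^{-\kappa t/\eps}$. Our tools
are It\^o's formula, standard moment inequalities and Girsanov's theorem. The
slow part of the error reduces to a stochastic integral with an oscillating
integrand. Shifting the Brownian motion along that integrand translates the
integral and hardly moves anything else, which yields an approximate Gaussian
integration by parts. This replaces the degenerate Kolmogorov equation, the
Schauder estimates and the second-order averaging of the original proof. The
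assumptions and the rate are unchanged, and the estimate is obtained in total
variation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the problem}

A particle of mass $\eps\in(0,1)$ in $\R^d$, subject to a force $F$, a
friction matrix $\gamma$ and a noise matrix $\sigma$, obeys the Langevin
equation
\begin{equation}\label{eq:langevin}
\eps\ddot X^\eps_t=F(X^\eps_t)-\gamma(X^\eps_t)\dot X^\eps_t
+\sigma(X^\eps_t)\dot W_t,\qquad X_0^\eps=x_0,\quad\dot X_0^\eps=v_0.
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion, and $\gamma$ need not be
symmetric. The Smoluchowski--Kramers approximation replaces $X^\eps$ by the
diffusion
\begin{equation}\label{eq:over}
\dif\bar X_t=B(\bar X_t)\dif t+a(\bar X_t)\dif W_t,\qquad\bar X_0=x_0,
\end{equation}
where $a=\gamma^{-1}\sigma$, $B=\gamma^{-1}F+\cS$, and $\cS$ is determined by
\begin{equation}\label{eq:SM}
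\cS_i=\sum_{j,k}\partial_{x_j}(\gamma^{-1})_{ik}M_{kj},\qquad
\gamma M+M\gamma^*=\sigma\sigma^*.
\end{equation}
For general state-dependent friction this limit is due to Hottovy, McDaniel,
Volpe and Wehr \cite{HMVW}. Birrell and Wehr obtained the strong rate
$\sqrt\eps$ \cite{BW1}, the joint limit of the position and the rescaled
velocity \cite{BW2}, and approximations of higher order \cite{BW3}. The limit
law of
\[
Z_t^\eps:=\frac{\bar X_t-X_t^\eps}{\sqrt\eps}
\]
was found recently by Li, Xie, Yang and Zhang \cite{LXYZ}. They proved, with a
rate, that
\[
Z_t^\eps\Longrightarrow\bar Y_t+N^{1/2}(\bar X_t)\xi\qquad(t>0),
\]
where $\bar Y$ solves a linear equation containing a new Brownian motion,
$N$ is an explicit covariance matrix, and $\xi$ is an independent standard
Gaussian vector.

Their proof, the only one we know of, splits $Z^\eps$ into a slow and a fast
part. Most of the work concerns the slow part \cite[Section 4]{LXYZ}. It
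requires H\"older regularity for Poisson equations with parameters,
fluctuation estimates of first and second order, Schauder estimates for the
degenerate Kolmogorov equation of $(\bar X,\bar Y)$, and the averaging of a
ten-term expression to recover the generator. We show that none of these
steps is needed.

\subsection{A Girsanov shift and the limiting distribution}

Put $\delta=\sqrt\eps$. By variation of constants, the slow part of
$Z_t^\eps$ is close to $J_tI_t$, where $J$ is essentially the Jacobian of the
flow of \eqref{eq:over} and
\[
I_t=\int_0^tH_s\,\dif W_s .
\]
The matrix $H$ is linear in a fast velocity. Hence $H$ averages to zero in
time, while $\int_0^tHH^*\dif s$ is close to a slow process $\Lambda_t$. We
must show that, given the slow variables, $I_t$ is nearly
$\cN(0,\Lambda_t)$.

To this end we add the drift $\delta H^*e_i$ to $W$. The slow variables feel
this drift only through time integrals that are linear in $H$, so they move by
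much less than $\delta$. The integral $I_t$ feels it quadratically and moves
by about $\delta\Lambda_te_i$. The Girsanov density is about $1-\delta I_t^i$.
Comparing the terms of order $\delta$ gives
\[
\E\langle I_t,g(I_t)\rangle\approx\E\big[\Lambda_t:\nabla g(I_t)\big],
\]
where $g$ may also depend on the slow variables. This is Stein's
characterization \cite{St} of $\cN(0,\Lambda_t)$, and a one-parameter
interpolation turns it into the desired estimate.

The ingredients have the following origins.
\begin{enumerate}[{\it (i)}]
\item The limit, the correctors $\Gamma$ and $\Phi$, and the division into a
slow and a fast step are those of \cite{LXYZ}. The same two corrections are
implicit in the remainder formula of \cite{BW3}, where the velocity equation
is also run along the overdamped path, as in \eqref{eq:U} below.
Lemma~\ref{lem:avg} combines a polynomial case of the Poisson equation method
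\cite{PV} with Khasminskii's time discretization \cite{Kh}.

\item Integration by parts through Girsanov's theorem is Bismut's idea
\cite{Bi}. Differentiating a stochastic integral along its own integrand, and
interpolating towards a Gaussian mixture, is the method of Nourdin, Nualart
and Peccati \cite[Proposition 3.1]{NNP}. Malliavin calculus has been applied
to Gaussian fluctuations of slow--fast systems in \cite{BS,Dh}. Our
contribution is to see that in the present problem one finite shift per
coordinate, estimated by Gronwall's lemma, gives the full rate. No Malliavin
derivatives are required.

\item The fast step is the argument of \cite[Section 5]{LXYZ}, except that we
freeze the coefficients at $\bar X$ instead of $X^\eps$. The most singular
error term then vanishes, and the test function no longer has to be H\"older
continuous.
\end{enumerate}
No result of these papers is used in the proofs. In particular, the strong
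rate is proved along the way.

\subsection{Notation and organization}

We write $A^*$ for the transpose, $A:A'=\operatorname{Tr}(A^*A')$, $|\cdot|$
for Euclidean norms, $(e_i)$ for the standard basis, and $\nabla a[y]$ for the
derivative of $a$ along $y$. For $\beta\in(0,1]$, the class $C_b^{k+\beta}$
consists of the bounded functions with $k$ bounded derivatives, the last being
$\beta$-H\"older (Lipschitz if $\beta=1$).

A horizon $T$ is fixed. Constants $C,c>0$ may depend on $T$, the coefficients
and $(x_0,v_0)$, but not on $\eps$, on $t\leq T$ or on the test function. For
a process $\chi$ depending on $\eps$ and a number $r=r(\eps)$, we write
\[
\chi=O(r)\quad\text{if}\quad
\sup_{t\leq T}\|\chi_t\|_{L^p}\leq C_p\,r\quad\text{for every }p<\infty.
\]
By H\"older's inequality, $O(r)O(r')=O(rr')$. By the Minkowski and
Burkholder--Davis--Gundy (BDG) inequalities, the integral of an adapted $O(r)$
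process against $\dif t$ or $\dif W$ is $O(r)$. We use these rules without
comment, and we usually drop the superscript $\eps$.

Section~\ref{sec:result} contains the statement, and Section~\ref{sec:prelim}
the decomposition and the basic estimates. The slow and fast parts are treated
in Sections~\ref{sec:slow} and~\ref{sec:fast}, and they are put together in
Section~\ref{sec:proof}.

\section{Assumptions and main result}\label{sec:result}

The hypotheses are those of \cite{LXYZ}, and they are in force from now on.

\medskip\noindent
{\bf(A1)} For some $\lambda_\gamma,\lambda_\sigma>0$ and all $x,u\in\R^d$,
\[
\langle\gamma(x)u,u\rangle\geq\lambda_\gamma|u|^2,\qquad
|\sigma^*(x)u|^2\geq\lambda_\sigma|u|^2.
\]

\noindent
{\bf(A2)} For some $\beta\in(0,1]$, we have $F\in C_b^{1+\beta}$ and
$\gamma,\sigma\in C_b^{2+\beta}$.

\subsection{The two covariances}

The covariance of the fast part is $N:=\gamma^{-1}M(\gamma^{-1})^*$. From
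\eqref{eq:SM} we get $\gamma N+N\gamma^*=aa^*$. Hence, with
$E_\tau(x):=\ee^{-\tau\gamma(x)}$,
\begin{equation}\label{eq:Ntau}
N_\tau:=\int_0^\tau E_raa^*E_r^*\,\dif r=N-E_\tau NE_\tau^*,
\qquad N\geq N_\tau\geq c(\tau\wedge1)\Id .
\end{equation}
The inequalities hold because $aa^*\geq c\,\Id$ and
$\ee^{-C\tau}|u|\leq|E_\tau^*u|\leq\ee^{-\lambda_\gamma\tau}|u|$.

For the slow part we need the Ornstein--Uhlenbeck operator
\[
\sL_0(x):=-\langle\gamma(x)v,\nabla_v\rangle
+\tfrac12\sigma\sigma^*(x):\nabla_v^2,
\]
whose invariant law is $\zeta^x:=\cN(0,M(x))$. Define symmetric matrices
$\sS_i$ and $P_i$ by
\[
v^*\sS_iv=\sum_{j,k}\partial_{x_j}(\gamma^{-1})_{ik}v_kv_j,\qquad
\gamma^*P_i+P_i\gamma=\sS_i,
\]
and set
\[
\Gamma(x,v):=\gamma^{-1}(x)v,\qquad\Phi_i(x,v):=-v^*P_i(x)v,\qquad
h_i(x,v):=\cS_i(x)-v^*\sS_i(x)v.
\]
The two Lyapunov equations give $P_i:\sigma\sigma^*=\sS_i:M=\cS_i$, so that
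\begin{equation}\label{eq:poisson}
\sL_0\Gamma=-v,\qquad\sL_0\Phi=-h.
\end{equation}
Let $\cR(x)v$ be the following $d\times d$ matrix, which is linear in $v$, and
let $\cQ$ be its mean square:
\begin{equation}\label{eq:RQ}
\begin{aligned}
\cR(x)v&:=\nabla a(x)[\gamma^{-1}(x)v]+\nabla_v\Phi(x,v)\sigma(x),\\
\cQ(x)&:=\int(\cR(x)v)(\cR(x)v)^*\,\zeta^x(\dif v).
\end{aligned}
\end{equation}
(In \cite{LXYZ} a function of $x$ is added to $\Phi$; this changes neither
$\cR$ nor $\cQ$.)

By (A1), the linear maps $P\mapsto\gamma P+P\gamma^*$ and
$P\mapsto\gamma^*P+P\gamma$ are uniformly coercive. Their inverses, like
$\gamma^{-1}$, are therefore as regular in $x$ as $\gamma$ is. Thus
\[
a,M,N\in C_b^{2+\beta},\qquad B,P_i,\cR,\cQ\in C_b^{1+\beta}.
\]

\subsection{Main theorem}

Let $\tilde W$ be a $d$-dimensional Brownian motion independent of $W$, and
let $\bar Y$ solve
\begin{equation}\label{eq:Ybar}
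\dif\bar Y_t=\nabla B(\bar X_t)\bar Y_t\,\dif t
+\nabla a(\bar X_t)[\bar Y_t]\,\dif W_t
+\sqrt{\cQ(\bar X_t)}\,\dif\tilde W_t,\qquad\bar Y_0=0.
\end{equation}
Let $\xi\sim\cN(0,\Id)$ be independent of $(W,\tilde W)$.

\begin{theorem}\label{thm:main}
Assume {\bf(A1)} and {\bf(A2)}, and put $\kappa=\lambda_\gamma/2$. There is a
constant $C_0$, and for each $T>0$ a constant $C_T$, such that
\begin{equation}\label{eq:main}
\Big|\E\varphi(Z_t^\eps)-\E\varphi\big(\bar Y_t+N^{1/2}(\bar X_t)\xi\big)\Big|
\leq\|\varphi\|_\infty\big(C_T\,\eps^{\beta/2}+C_0\,\ee^{-\kappa t/\eps}\big)
\end{equation}
for all bounded measurable $\varphi$, all $\eps\in(0,1)$ and all $t\in(0,T]$.
In particular, $Z_t^\eps\Rightarrow\bar Y_t+N^{1/2}(\bar X_t)\xi$ for each
$t>0$.
\end{theorem}

\begin{remark}
The second expectation in \eqref{eq:main} equals
$\E\int\varphi\,\dif\mu^{\bar X_t,\bar Y_t}$, where $\mu^{x,y}=\cN(y,N(x))$.
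So the main theorem of \cite{LXYZ} is the case $\varphi\in C_b^\alpha$,
$0<\alpha<1$.
\end{remark}

\section{Fluctuation decomposition and preliminary estimates}
\label{sec:prelim}

All moment bounds will come from the next lemma. Its qualitative moment
assumption holds in each application, because for fixed $\eps$ our processes
are polynomially bounded in terms of solutions of equations with linear
growth.

\begin{lemma}\label{lem:lin}
Let $\chi,b,k,x$ be adapted processes, and suppose that for each fixed $\eps$
every moment of $\chi$ is bounded on $[0,T]$. Then $\chi=O(r)$ in each of the
following cases:
\begin{enumerate}[\rm(i)]
\item $\chi_t=O(r)+\int_0^tb\,\dif s+\int_0^tk\,\dif W$, where
$|b|+|k|\leq C|\chi|+O(r)$;
\item $\dif\chi_t=\eps^{-1}[-\gamma(x_t)\chi_t+b_t]\dif t
+\delta^{-1}k_t\dif W_t$, where $\chi_0,b,k=O(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\geq2$ be even. In case (i), BDG gives
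$\E|\chi_t|^p\leq C_pr^p+C_p\int_0^t\E|\chi_s|^p\dif s$. In case (ii), It\^o's
formula, (A1) and Young's inequality give
\[
\eps\frac{\dif}{\dif t}\E|\chi|^p
\leq\E\big[-p\lambda_\gamma|\chi|^p+p|\chi|^{p-1}|b|+p^2|\chi|^{p-2}|k|^2\big]
\leq-\lambda_\gamma\E|\chi|^p+C_pr^p.
\]
Gronwall's lemma concludes in both cases.
\end{proof}

With $V:=\delta\dot X$, equation \eqref{eq:langevin} reads
\[
\dif X=\delta^{-1}V\dif t,\qquad
\dif V=\eps^{-1}[-\gamma(X)V+\delta F(X)]\dif t+\delta^{-1}\sigma(X)\dif W,
\qquad V_0=\delta v_0.
\]
We shall replace $V$ by a velocity $U$ that does not act back on the position:
\begin{equation}\label{eq:U}
\dif U=-\eps^{-1}\gamma(\bar X)U\dif t+\delta^{-1}\sigma(\bar X)\dif W,
\qquad U_0=0.
\end{equation}
The slow part of $Z$ is defined by
\begin{equation}\label{eq:defY}
Y:=Z-\Gamma(X,V)+\delta\Phi(X,V).
\end{equation}
Its initial value is deterministic, and $|Y_0|\leq C\delta$ with $C$
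independent of $T$.

\begin{lemma}\label{lem:dec}
We have $U,Y,Z=O(1)$. Moreover, there is an odd polynomial $f(x,\cdot)$, with
coefficients in $C_b^\beta$, such that
\begin{align}
\dif Y&=\big[\nabla B(\bar X)Y+f(\bar X,U)+O(\delta^\beta)\big]\dif t
+\big[\nabla a(\bar X)[Y]+\cR(\bar X)U+O(\delta)\big]\dif W,\label{eq:Y}\\
\dif Z&=\big[-\eps^{-1}\gamma(\bar X)(Z-Y)+O(\delta^{-1})\big]\dif t
+\delta^{-1}a(\bar X)\dif W.\label{eq:Z}
\end{align}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:lin}(ii) gives $U,V=O(1)$. The function
$f_0:=(\nabla_x\Phi)v+(\nabla_v\Phi)F$ is an odd polynomial in $v$ with
coefficients in $C_b^\beta$. Since $X$ has $C^1$ paths, It\^o's formula needs
only one derivative in $x$, and by \eqref{eq:poisson} it gives
\begin{align*}
\dif\Gamma(X,V)&=-\eps^{-1}V\dif t+\delta^{-1}[B(X)-h(X,V)]\dif t
+\delta^{-1}a(X)\dif W,\\
\delta\,\dif\Phi(X,V)&=[f_0(X,V)-\delta^{-1}h(X,V)]\dif t
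+\nabla_v\Phi(X,V)\sigma(X)\dif W.
\end{align*}
Together with $\dif Z=\delta^{-1}\dif\bar X-\eps^{-1}V\dif t$, these yield
\begin{equation}\label{eq:Yexact}
\dif Y=\Big[\frac{B(\bar X)-B(X)}\delta+f_0(X,V)\Big]\dif t
+\Big[\frac{a(\bar X)-a(X)}\delta+\nabla_v\Phi(X,V)\sigma(X)\Big]\dif W.
\end{equation}
Both brackets are bounded by $C|Z|+O(1)\leq C|Y|+O(1)$. By
Lemma~\ref{lem:lin}(i), $Y=O(1)$. Hence $Z=O(1)$, that is,
$\bar X-X=O(\delta)$. It follows that
\[
\dif(V-U)=\eps^{-1}[-\gamma(X)(V-U)+O(\delta)]\dif t
+\delta^{-1}O(\delta)\dif W,
\]
so $V-U=O(\delta)$ by Lemma~\ref{lem:lin}(ii). Now \eqref{eq:defY} gives
\[
V=\gamma(\bar X)(Z-Y)+O(\delta),\qquad Z=Y+\gamma^{-1}(\bar X)U+O(\delta).
\]
The first relation proves \eqref{eq:Z}. By Taylor's formula, the two
difference quotients in \eqref{eq:Yexact} equal
$\nabla B(\bar X)Z+O(\delta^\beta)$ and $\nabla a(\bar X)[Z]+O(\delta)$.
Insert the second relation there, and replace $(X,V)$ by $(\bar X,U)$ in the
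other two terms, which costs $O(\delta^\beta)$ and $O(\delta)$ respectively.
This proves \eqref{eq:Y} with $f=f_0+(\nabla B)\gamma^{-1}v$.
\end{proof}

For $0<\nu\leq1$, call a continuous adapted process $\chi$
\emph{$\nu$-regular} if $\chi=O(1)$ and $\chi_t-\chi_s=O(\delta^\nu)$
uniformly over $|t-s|\leq\eps$. This property is preserved by sums, by
products and by lowering $\nu$. By BDG, an It\^o process whose initial value
and coefficients are $O(1)$ is $1$-regular. In particular, a bounded
$\nu$-H\"older function of $\bar X$ is $\nu$-regular.

\begin{lemma}\label{lem:avg}
Let $q$ be a polynomial on $\R^d$ and put $\bar q(x):=\int q\,\dif\zeta^x$, so
that $\bar q=0$ when $q$ is odd. If $\chi$ is $\nu$-regular, then
\[
\int_0^t\chi_s\big[q(U_s)-\bar q(\bar X_s)\big]\dif s=O(\delta^\nu).
\]
\end{lemma}

\begin{proof}
The operator $\sL_0(x)$ acts on the finite-dimensional space of polynomials of
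degree at most $\deg q$, modulo constants. Its second-order part lowers the
degree, so its eigenvalues are those of $-\langle\gamma v,\nabla_v\rangle$ on
homogeneous polynomials of positive degree. The latter operator generates the
semigroup $p\mapsto p(E_\tau\,\cdot)$, which contracts the supremum over the
unit ball by the factor $\ee^{-\lambda_\gamma\tau}$. Thus all eigenvalues have
modulus at least $\lambda_\gamma$. By Cramer's rule there is a polynomial
$\psi(x,\cdot)$, with coefficients in $C_b^{2+\beta}$, such that $q-\sL_0\psi$
does not depend on $v$. Integration against $\zeta^x$ shows that
$\sL_0\psi=q-\bar q$. It\^o's formula for $\psi_s:=\psi(\bar X_s,U_s)=O(1)$
then gives
\[
\big[q(U_s)-\bar q(\bar X_s)\big]\dif s
=\eps\,\dif\psi_s+O(\delta)\dif s+O(\delta)\dif W_s.
\]
In the integral to be estimated, first replace $\chi_s$ by the adapted step
process $\chi_{\eps\lfloor s/\eps\rfloor}$, at the cost $O(\delta^\nu)$, and
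then use this identity. Its last two terms contribute $O(\delta)$. With
$n=\lfloor t/\eps\rfloor$, summation by parts shows that the first contributes
\[
\eps\Big[\chi_{n\eps}\psi_t-\chi_0\psi_0
-\sum_{j=1}^n\big(\chi_{j\eps}-\chi_{(j-1)\eps}\big)\psi_{j\eps}\Big]
=O(\eps+\delta^\nu).\qedhere
\]
\end{proof}

Finally, fix a continuous function $\varphi$ with $|\varphi|\leq1$, and put
\[
G(m,\Sigma):=\E\varphi(m+\Sigma^{1/2}\xi).
\]
This function is continuous for $\Sigma\geq0$ and smooth for $\Sigma>0$.
Differentiating the Gaussian density gives the heat equation and the usual
scaling bounds:
\begin{equation}\label{eq:G}
\nabla_\Sigma G=\tfrac12\nabla_m^2G,\qquad
|\nabla_m^k\nabla_\Sigma^lG(m,\Sigma)|\leq C_{k,l}\,\tau^{-k/2-l}
\quad\text{if }\Sigma\geq\tau\Id .
\end{equation}

\section{Gaussian limit for the slow fluctuation}\label{sec:slow}

In this section we compare $\E G(Y_t,N(\bar X_t))$ with
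$\E G(\bar Y_t,N(\bar X_t))$.

\subsection{Reduction to a stochastic integral}

For $1\leq j\leq d$, let $A_j$ be the Jacobian matrix of the $j$-th column of
$a$. It is bounded and Lipschitz. The matrix $\nabla B$ is only H\"older
continuous, so we let $A_0$ be its convolution with a standard mollifier at
scale $\delta$. Then
\begin{equation}\label{eq:A0}
|A_0|\leq C,\qquad|A_0-\nabla B|\leq C\delta^\beta,\qquad
|\nabla A_0|\leq C\delta^{\beta-1}.
\end{equation}
Here and below, sums over $j$ run from $1$ to $d$, and coefficients without an
argument are evaluated at $\bar X$. Define $J$ and $K$ by $J_0=K_0=\Id$ and
\begin{equation}\label{eq:JK}
\dif J=A_0J\dif t+\sum_jA_jJ\dif W^j,\qquad
\dif K=-K\Big(A_0-\sum_jA_j^2\Big)\dif t-\sum_jKA_j\dif W^j.
\end{equation}
By Lemma~\ref{lem:lin}(i) both are $O(1)$, hence $1$-regular. The product rule
shows that $KJ=\Id$. Set
\begin{equation}\label{eq:HI}
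H:=K\big(\cR(\bar X)U\big),\qquad I_t:=\int_0^tH\,\dif W,\qquad
\Lambda_t:=\int_0^tK\cQ(\bar X)K^*\,\dif s.
\end{equation}
These three processes are $O(1)$. The entries of $H$ are linear in $U$ with
$1$-regular coefficients. So Lemma~\ref{lem:avg} and \eqref{eq:RQ} give, for
every scalar $1$-regular $\chi$,
\begin{equation}\label{eq:Havg}
\int_0^t\chi H\,\dif s=O(\delta),\qquad
\int_0^tHH^*\,\dif s=\Lambda_t+O(\delta).
\end{equation}

\begin{lemma}\label{lem:red}
With $\tilde I_t:=\int_0^tK\sqrt{\cQ(\bar X)}\,\dif\tilde W$, we have
\[
Y=JI+O(\delta^\beta),\qquad\bar Y=J\tilde I+O(\delta^\beta).
\]
\end{lemma}

\begin{proof}
Since $Y=O(1)$, we may replace $\nabla B$ by $A_0$ in \eqref{eq:Y}. The
product rule then gives
\[
\dif(KY)=\Big[Kf(\bar X,U)-\sum_jKA_j\big(\cR(\bar X)U\big)e_j
+O(\delta^\beta)\Big]\dif t+[H+O(\delta)]\dif W.
\]
The explicit part of the drift is an odd polynomial in $U$ with
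$\beta$-regular coefficients. Its integral is $O(\delta^\beta)$ by
Lemma~\ref{lem:avg}, so $KY=I+O(\delta^\beta)$. Likewise $\bar Y=O(1)$, by
Lemma~\ref{lem:lin}(i) for the Brownian motion $(W,\tilde W)$, and
\[
\dif(K\bar Y)=K(\nabla B-A_0)\bar Y\dif t+\dif\tilde I
=O(\delta^\beta)\dif t+\dif\tilde I .
\]
It remains to multiply $KY$ and $K\bar Y$ by $J$.
\end{proof}

\subsection{Approximate Gaussian integration by parts}

The slow variables $\Xi:=(\bar X,J,\Lambda)$ take values in the convex set
$\cD:=\R^d\times\R^{d\times d}\times\{\Lambda=\Lambda^*\geq0\}$. The following
proposition is the main step of the paper.

\begin{proposition}\label{prop:ibp}
Let $g=g(u,\cdot)\colon\R^d\times\cD\to\R^d$ be of class $C^2$. Suppose that
$g$ and its first two derivatives are bounded by a polynomial. Then
\[
\big|\E\big[\langle I_t,g(I_t,\Xi_t)\rangle
-\Lambda_t:\nabla_ug(I_t,\Xi_t)\big]\big|\leq C\delta^\beta,
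\]
where $C$ depends on $g$ only through that polynomial.
\end{proposition}

\begin{proof}
Fix $i\in\{1,\dots,d\}$ and define
\[
\eta:=H^*e_i\,\mathbf 1_{\{\delta|H|\leq1\}},\qquad
\hat W_t:=W_t+\delta\int_0^t\eta\,\dif s.
\]
Then $|\delta\eta|\leq1$ and $|\eta-H^*e_i|\leq\delta|H|^2=O(\delta)$. By
\eqref{eq:Havg}, for $1$-regular $\chi$,
\begin{equation}\label{eq:eta}
\delta\int_0^t\chi\eta\,\dif s=O(\delta^2),\qquad
\delta\int_0^tH\eta\,\dif s=\delta\Lambda_te_i+O(\delta^2).
\end{equation}
Let $\hat X,\hat U,\hat J,\hat K,\hat H,\hat I,\hat\Lambda$ be defined by
\eqref{eq:over}, \eqref{eq:U}, \eqref{eq:JK} and \eqref{eq:HI} with $\hat W$
in place of $W$, and put $\hat\Xi:=(\hat X,\hat J,\hat\Lambda)$. All estimates
are under the original probability $\mathbb P$. An integral against
$\dif\hat W$ is an integral against $\dif W$ plus a time integral whose
integrand is no larger. Therefore Lemma~\ref{lem:lin} and the rules for
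$O(\cdot)$ remain valid with $\dif\hat W$, and all these processes are $O(1)$.

\medskip\noindent
\emph{Step 1: The effect of the shift.} We claim that
\begin{equation}\label{eq:shift}
\hat\Xi=\Xi+O(\delta^{1+\beta}),\qquad
\hat I=I+\delta\Lambda e_i+O(\delta^{1+\beta}).
\end{equation}
Write $\dif W=\dif\hat W-\delta\eta\,\dif t$ in each unshifted equation and
subtract. First,
\[
\hat X_t-\bar X_t=\int_0^t[B(\hat X)-B(\bar X)]\dif s
+\int_0^t[a(\hat X)-a(\bar X)]\dif\hat W+\delta\int_0^ta(\bar X)\eta\,\dif s.
\]
The last term is $O(\delta^2)$ by \eqref{eq:eta}, so
$\hat X-\bar X=O(\delta^2)$ by Lemma~\ref{lem:lin}(i). Second,
\begin{align*}
\dif(\hat U-U)={}&\eps^{-1}\big[-\gamma(\hat X)(\hat U-U)
+(\gamma(\bar X)-\gamma(\hat X))U+\delta^2\sigma(\bar X)\eta\big]\dif t\\
&+\delta^{-1}[\sigma(\hat X)-\sigma(\bar X)]\dif\hat W,
\end{align*}
so $\hat U-U=O(\delta^2)$ by Lemma~\ref{lem:lin}(ii). Third,
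\begin{align*}
\hat J_t-J_t={}&\int_0^t[A_0(\hat X)\hat J-A_0(\bar X)J]\dif s
+\sum_j\int_0^t[A_j(\hat X)\hat J-A_j(\bar X)J]\dif\hat W^j\\
&+\delta\sum_j\int_0^tA_j(\bar X)J\eta^j\dif s.
\end{align*}
The last term is again $O(\delta^2)$. By \eqref{eq:A0}, each bracket is
bounded by
\[
C|\hat J-J|+C\delta^{\beta-1}|\hat X-\bar X|\,|J|
=C|\hat J-J|+O(\delta^{1+\beta}).
\]
Hence $\hat J-J=O(\delta^{1+\beta})$ by Lemma~\ref{lem:lin}(i). The same bound
follows for $\hat K-K=\hat K(J-\hat J)K$, and then for $\hat H-H$ and
$\hat\Lambda-\Lambda$, since $\cR$ and $\cQ$ are bounded and Lipschitz.
Finally, \eqref{eq:eta} gives
\[
\hat I_t-I_t=\int_0^t(\hat H-H)\dif\hat W+\delta\int_0^tH\eta\,\dif s
=\delta\Lambda_te_i+O(\delta^{1+\beta}),
\]
which completes the proof of \eqref{eq:shift}.

\medskip\noindent
\emph{Step 2: The change of measure.} Let $L$ be the exponential martingale
determined by $L_t=1-\delta\int_0^tL\langle\eta,\dif W\rangle$. As
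$|\delta\eta|\leq1$, Lemma~\ref{lem:lin}(i) gives $L=O(1)$. The equation then
gives $L=1+O(\delta)$, so $L\eta=H^*e_i+O(\delta)$ and
\[
L_t=1-\delta I_t^i+O(\delta^2).
\]
By Girsanov's theorem, $\hat W$ is a Brownian motion on $[0,T]$ under
$L_T\,\dif\mathbb P$. The process $(\bar X,U,J,K,I,\Lambda)$ solves a closed
system with locally Lipschitz coefficients, and its shifted version solves the
same system driven by $\hat W$. Uniqueness in law gives
\[
\E\big[L_t\,g_i(\hat I_t,\hat\Xi_t)\big]=\E g_i(I_t,\Xi_t).
\]
On the other hand, \eqref{eq:shift} and Taylor's formula show that
\[
L_t\,g_i(\hat I_t,\hat\Xi_t)
=g_i+\delta\big[\langle\Lambda_te_i,\nabla_ug_i\rangle-I_t^ig_i\big]
+O(\delta^{1+\beta}),
\]
where $g_i$ and $\nabla_ug_i$ on the right are evaluated at $(I_t,\Xi_t)$.
Take expectations, divide by $\delta$ and sum over $i$.
\end{proof}

\subsection{Comparison with the limit}

\begin{proposition}\label{prop:slow}
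For $0\leq t\leq T$,
\[
\big|\E G(Y_t,N(\bar X_t))-\E G(\bar Y_t,N(\bar X_t))\big|\leq C\delta^\beta.
\]
\end{proposition}

\begin{proof}
For $0\leq\theta\leq1$, let
\[
\Psi(\theta):=\E G\big(\theta J_tI_t,\;
N(\bar X_t)+(1-\theta^2)J_t\Lambda_tJ_t^*\big).
\]
The covariance here is at least $c\,\Id$, so every derivative of $G$ that
occurs is bounded. Given $W$, the vector $J_t\tilde I_t$ has the law
$\cN(0,J_t\Lambda_tJ_t^*)$. Thus
\[
\Psi(1)=\E G(J_tI_t,N(\bar X_t)),\qquad
\Psi(0)=\E G(J_t\tilde I_t,N(\bar X_t)).
\]
By Lemma~\ref{lem:red}, it suffices to prove that
$|\Psi'|\leq C\delta^\beta$. Put
\[
g^\theta(u,x,J,\Lambda):=J^*(\nabla_mG)\big(\theta Ju,\;
N(x)+(1-\theta^2)J\Lambda J^*\big).
\]
The heat equation in \eqref{eq:G} gives
\begin{align*}
\Psi'(\theta)&=\E\big[\langle J_tI_t,\nabla_mG\rangle
-\theta J_t\Lambda_tJ_t^*:\nabla_m^2G\big]\\
&=\E\big[\langle I_t,g^\theta(I_t,\Xi_t)\rangle
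-\Lambda_t:\nabla_ug^\theta(I_t,\Xi_t)\big].
\end{align*}
Since $N\in C_b^{2+\beta}$, Proposition~\ref{prop:ibp} applies to $g^\theta$,
with a polynomial independent of $\theta$ and $\varphi$.
\end{proof}

\section{Local equilibrium of the fast component}\label{sec:fast}

By \eqref{eq:Z}, on the time scale $\eps$ the process $Z$ resembles an
Ornstein--Uhlenbeck process centered at $Y$. With $(\bar X,Y)$ frozen at
$(x,y)$ and with starting point $z$, that process has mean and covariance
\[
\Theta_\tau:=\big(y+E_\tau(x)(z-y),\,N_\tau(x)\big)
\]
at time $\tau$. Their limit is $\Theta_\infty:=(y,N(x))$. Put
$w(\tau,x,y,z):=G(\Theta_\tau)-G(\Theta_\infty)$. By \eqref{eq:Ntau} and
\eqref{eq:G}, for $\tau>0$,
\begin{equation}\label{eq:w}
\partial_\tau w=-\langle\gamma(x)(z-y),\nabla_zw\rangle
+\tfrac12aa^*(x):\nabla_z^2w.
\end{equation}

\begin{lemma}\label{lem:w}
Let $\ell:=1+|z-y|$. Let $\partial$ be a partial derivative in $(x,y,z)$ of
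order one or two, with at most one differentiation in $z$. Then, with $C$
independent of $T$,
\[
|w|\leq C\ell\,\ee^{-\kappa\tau},\qquad
|\partial w|\leq C\ell^2\rho(\tau),\quad\text{where }
\rho(\tau):=(1+\tau^{-1/2})\ee^{-\kappa\tau}.
\]
\end{lemma}

\begin{proof}
Duhamel's formula gives
$|\nabla_xE_\tau|+|\nabla_x^2E_\tau|\leq C\tau(1+\tau)\ee^{-\lambda_\gamma\tau}$.
The first two derivatives of $\Theta_\infty$, and hence of
$G(\Theta_\infty)$, are bounded.

Suppose that $\tau\geq1$. The difference
$\Theta_\tau-\Theta_\infty=(E_\tau(z-y),-E_\tau NE_\tau^*)$ and its first two
derivatives are bounded by $C\ell\ee^{-\kappa\tau}$. Both $\Theta_\tau$ and
$\Theta_\infty$ lie in the convex set $\{\Sigma\geq c\,\Id\}$, on which each
derivative of $G$ is bounded. The chain rule and the mean value theorem give
both estimates.

Suppose that $\tau\leq1$. Then $|w|\leq2$ and $N_\tau\geq c\tau\Id$. Write the
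mean as $z+(E_\tau-\Id)(z-y)$. Every first or second derivative of
$\Theta_\tau$ that involves $x$ or $y$ is then seen to be bounded by
$C\tau\ell$. This offsets the factor, at most $\tau^{-1}$, that one
differentiation of $G$ costs in \eqref{eq:G}. A derivative of $\Theta_\tau$ in
$z$ alone is bounded and affects only the mean, so it costs $\tau^{-1/2}$.
Hence $|\partial[G(\Theta_\tau)]|\leq C\ell^2\tau^{-1/2}$.
\end{proof}

\begin{proposition}\label{prop:fast}
For $0<t\leq T$, with $C_0$ independent of $T$,
\[
\big|\E\varphi(Z_t)-\E G(Y_t,N(\bar X_t))\big|
\leq C\delta+C_0\,\ee^{-\kappa t/\eps}.
\]
\end{proposition}

\begin{proof}
Apply It\^o's formula to $w_s:=w((t-s)/\eps,\bar X_s,Y_s,Z_s)$ on $[0,t']$,
where $t'<t$. By \eqref{eq:Z} and \eqref{eq:w}, the terms with the factor
$\eps^{-1}$ cancel, and these include the entire $\nabla_z^2w$ term. By
Lemma~\ref{lem:dec}, the drift and diffusion coefficients of $(\bar X,Y)$ are
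$O(1)$. So each remaining drift term is $O(\delta^{-1})$ times a derivative
covered by Lemma~\ref{lem:w}. Since $Y,Z=O(1)$, the stochastic integrals have
mean zero, and
\[
|\E w_{t'}-w_0|\leq\frac C\delta\int_0^t\rho\Big(\frac{t-s}\eps\Big)\dif s
\leq C\delta\int_0^\infty\rho(\tau)\dif\tau\leq C\delta.
\]
Moreover, $|w_0|\leq C(1+|Y_0|)\ee^{-\kappa t/\eps}\leq
C_0\ee^{-\kappa t/\eps}$. As $t'\uparrow t$, the continuity of $G$ at
$\Sigma=0$ gives $w_{t'}\to\varphi(Z_t)-G(Y_t,N(\bar X_t))$. Since $|w|\leq2$,
dominated convergence finishes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the definition of $G$ and the independence of $\xi$,
\[
\E G(\bar Y_t,N(\bar X_t))=\E\varphi\big(\bar Y_t+N^{1/2}(\bar X_t)\xi\big).
\]
Add the estimates of Propositions~\ref{prop:slow} and~\ref{prop:fast}, and use
$\delta\leq\delta^\beta=\eps^{\beta/2}$. For every continuous $\varphi$ with
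$|\varphi|\leq1$, the left side of \eqref{eq:main} is then at most
$C_T\eps^{\beta/2}+C_0\ee^{-\kappa t/\eps}$, with constants independent of
$\varphi$. The supremum of the left side over these functions is the total
variation norm of the difference of the two laws. Hence \eqref{eq:main} holds
for all bounded measurable $\varphi$. Letting $\eps\to0$ with $t>0$ fixed
gives the weak convergence.
\end{proof}

\end{document}
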